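# The first-order line of the three-state Potts antiferromagnet on a triangular lattice near the KDP point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-state Potts antiferromagnet on a triangular lattice in which equal neighbors have Boltzmann weight $u$ in two lattice directions and $v$ in the third. At $u=0$ it is a six-vertex model with a KDP transition at $v=1/2$. We prove that a line of first-order transitions continues from this point to all small $u>0$, and that it is given by $v_c=1/2-u+O(u^{41/40})$. On the line, two Gibbs states of opposite helicity coexist with a third state whose helicity is close to zero. As $u\to0$, the jump of the helicity tends to one and the jump of the entropy tends to $\frac12\ln2$ per site. The proof combines a mean-field bound for short blocks with a bound on the surface free energy, which replaces the missing reflection positivity along the rows.

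## 1. Introduction

The antiferromagnetic three-state Potts model on a triangular lattice has six ground states, three of each helicity. For isotropic couplings, simulations and series expansions indicate a first-order transition [1–3], and its position is known numerically to high accuracy [4]. We know of no proof that the transition is of first order at any finite couplings.

Park [5] studied the anisotropic model. Call a bond *unhappy* if its two spins are equal, and give it weight $u$ in directions 1 and 2 (oblique) and weight $v$ in direction 3 (horizontal). Park showed that $u=0$ is a six-vertex model, with the KDP transition [6] at $v=1/2$. From simulations at four points with $u\ge0.12$ he concluded that a first-order line starts at the KDP point. In this paper we prove that this line exists and determine its initial slope.

The *arrow* on an oblique bond is the right spin minus the left spin modulo 3, with values $0,\pm1$. In a ground state every arrow equals the helicity. For a translation-invariant Gibbs state $\mu$, let $h$ be the spatial average of the arrows and $d(\mu)$ the probability that a horizontal bond is unhappy. We show that there are $u_0>0$ and a continuous function $v_c$ on $(0,u_0)$ with the following properties. Here $o(1)$ vanishes as $u\to0$, uniformly in $v$.

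**(i)** The line is
$$v_c(u)=\tfrac12-u+O(u^{41/40}).\tag{1}$$

**(ii)** Every translation-invariant Gibbs state has $d\le o(1)$ if $0<v<v_c$, and $d\ge\frac12-o(1)$ if $v>v_c$. Thus at each fixed small $u$ the free energy is not differentiable at $v_c$.

**(iii)** There are translation-invariant Gibbs states $\mu_{\pm1}$ for $\frac12-2u\le v\le v_c$, and $\mu_0$ for $v_c\le v\le\frac12$, such that
$$\mu_a(|h-a|)=o(1),\qquad d(\mu_a)=\tfrac12(1-a^2)+o(1).$$
All three coexist at $v_c$.

**(iv)** Put $u=e^{-\beta J}$ and $v=e^{-\beta}$. For each sufficiently large $J$ there is a first-order transition in the temperature. As $J\to\infty$, it is located at $\beta_c=\ln2+2^{1-J}(1+o(1))$, and its entropy jump tends to $\frac12\ln 2$ per site.

The KDP point lies on a disorder line of the kind studied in [7], where the transfer matrix is stochastic. In section 2 we use this to obtain a variational principle of Donsker–Varadhan type [8]. For small $u$ the arrows are stirred rapidly and react slowly, as in the processes of [9]. In section 3 we use a local-equilibrium argument in the spirit of [10] to bound the free energy of a block by a function with three wells.

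Excluding intermediate energies by a Peierls estimate is a standard way to prove a first-order transition [11]. That estimate usually comes from reflection positivity in all directions, which is not available here for reflections that cut the horizontal bonds. The main new step, in section 4, is to show that a strip can be joined to its mirror image at very small cost. Section 5 gives the Peierls estimate and derives (i)–(iv). A summary follows in section 6.

## 2. Mapping to an arrow chain and variational principle

The oblique bonds between two successive rows form a zigzag. Let $\eta(t)=(\eta_1,\dots,\eta_n)$, with $n$ even, be the arrows on the $t$-th zigzag of a strip. Two consecutive arrows span a horizontal bond, which is unhappy exactly when their sum $S$ vanishes modulo 3.

Passing to the next zigzag replaces every second spin. This changes the pairs $(\eta_j,\eta_{j+1})$ but conserves their sums. The pairs have odd $j$ in a step of type $A$ and even $j$ in a step of type $B$, and the two types alternate. As a boundary condition we leave $\eta_1$ and $\eta_n$ unchanged in a $B$ step. We write $S_L$ for the list of quantities conserved in a step of type $L$: the pair sums, together with $\eta_1,\eta_n$ if $L=B$.

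Give an arrow the weight $w(0)=u$, $w(\pm1)=1$, and let $\pi$ be the product probability proportional to $w$. The pairs with sum $0$ have total weight $2+u^2$, and those with sum $+1$ or $-1$ have total weight $1+2u$. Share each $w$ equally between the two steps in which the arrow takes part, and divide by $1+2u$. The transfer matrix of one pair, which we call a gate, is then
$$G=\theta P_0+P_++P_-,\qquad \theta=e^{-\varepsilon}=\frac{v(2+u^2)}{1+2u},\tag{2}$$
where $P_S$ projects on the vector $\sqrt\pi$ restricted to pairs with sum $S$. The disorder line is $\theta=1$.

Unless stated otherwise, $u$ is small and $0\le\varepsilon\le8u$. This range contains $\frac12-2u\le v\le\frac12$. The letter $C$ denotes absolute constants.

Let $A$ and $B$ also denote the products of the gates in one step, and let $\lambda=e^{-E_n}$ be the largest eigenvalue of $A^{1/2}BA^{1/2}$. There is one gate per site, so the logarithm of the partition function per site is $\ln(1+2u)-f$, where $f=\lim E_n/n$.

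Let $N(\eta)$ count the consecutive pairs with zero sum, and let $z(\eta)$ count the zero arrows. For a probability $\nu$ on the chain define
$$\nu^L(\eta)=\nu\big(S_L=S_L(\eta)\big)\,\pi(\eta\,|\,S_L),\qquad 
F(\nu)=D(\nu\|\nu^A)+D(\nu\|\nu^B)+\varepsilon\,\nu(N),$$
where $D$ is the relative entropy and $\nu(X)$ is the mean of $X$. The functional $F$ is nonnegative, convex and continuous. We claim that
$$E_n=\min_\nu F(\nu).\tag{3}$$
By Jensen's inequality,
$$e^{-F(\nu)/2}\le\sum_\eta\sqrt{\nu^A\nu^B}\,\theta^{N/2}=\langle\sqrt{\nu^A},A^{1/2}B^{1/2}\sqrt{\nu^B}\rangle\le\sqrt\lambda .$$
For the converse, take nonnegative leading singular vectors $g_A\sqrt\pi$ and $g_B\sqrt\pi$ of $A^{1/2}B^{1/2}$, of unit norm. Each $g_L$ is a function of $S_L$. They satisfy $\pi(g_B\theta^{N/2}|S_A)=\sqrt\lambda\,g_A$, and the same with $A$ and $B$ exchanged. Hence $\nu_*=\pi g_Ag_B\theta^{N/2}/\sqrt\lambda$ is a probability with $\nu_*^L=\pi g_L^2$. For $\nu$ carried by the support of $\nu_*$, substitution gives
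$$F(\nu)-E_n=\sum_{L=A,B}\nu\left(\ln\frac{\nu(\eta|S_L)}{\nu_*(\eta|S_L)}\right).\tag{4}$$
Taking $\nu=\nu_*$ proves eq. (3).

Now cut the chain into intervals $I$ of even length, and let $F_I(\nu)$ be the functional of the marginal on $I$. Then
$$F(\nu)\ge\sum_I F_I(\nu).\tag{5}$$
To see this, expand each relative entropy by the chain rule, taking first the $B$ pairs that straddle a cut, and drop their terms. In the term belonging to $I$, remove the conditioning on variables outside $I$. By convexity this can only lower it.

Thus $E_n$ is superadditive, and $E_n\le fn$. Using the all-plus configuration and $\pi$ as trial measures, we get
$$f\le f_0\equiv\min(2u,\varepsilon/2).\tag{6}$$
Each $A$ pair contributes a factor at most $1+4u$ to $\pi(e^z|S_A)$. The entropy inequality therefore gives
$$\nu(z)\le F(\nu)+2un.\tag{7}$$

Finally, let $\mathbb P$ be the stationary Markov chain in which $\eta(t)$ has law $\nu_*$ and a step of type $L$ resamples from $\nu_*(\cdot|S_L)$. An $A$ step leads to $\eta$ with probability $\pi(\eta|S_A)\theta^{N/2}\lambda^{-1/2}g_B/g_A$, and similarly for $B$. Along a path the factors $g_L$ cancel except at the ends, and what remains is the Boltzmann weight. By the equations for $g_L$, no allowed step leaves the support of $\nu_*$. So $\mathbb P$, with a uniformly chosen overall color, is a Gibbs measure in the interior of the strip.

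Let $\mathcal E$ be an event of positive probability that involves finitely many zigzags. Let $\nu_t$ be the law of $\eta(t)$ under $\mathbb Q=\mathbb P(\cdot|\mathcal E)$. Then, for any finite set of values of $t$,
$$-\ln\mathbb P(\mathcal E)\ge\tfrac12\sum_t\,[F(\nu_t)-E_n].\tag{8}$$
Indeed, the left side equals $D(\mathbb Q\|\mathbb P)$ on a long enough range of $t$. Expand it by the chain rule in increasing $t$, and reduce the conditioning on the past to the conserved list $S_L$. Each $t$ then yields one of the two terms of eq. (4). The expansion in decreasing $t$ yields the other term, and the average of the two bounds is eq. (8).

## 3. Local equilibrium and block free energy

In this section the chain has length $\ell$, the multiple of 8 nearest to $u^{-2/5}$. Put $m=\ell^{-1}\sum_j\eta_j$, with the arrows added as integers, and $\rho=(1+m)/2$. We prove that every $\nu$ satisfies
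$$F(\nu)\ge\ell\,\nu(V(m))-Cu^{41/40}\ell,\tag{9}$$
where
$$V(m)=2u\big[\rho^{3/2}-(1-\rho)^{3/2}\big]^2+2\varepsilon\rho(1-\rho).$$
In terms of $y=1-m^2$,
$$V=(1-y)\,2u+y\,\frac\varepsilon2+\frac u2\,y(1-\sqrt y)\ \ge\ f_0+\frac u2\,y(1-\sqrt y).\tag{10}$$
The last term is positive except at $m=0,\pm1$. Since $V\le5u$, it suffices to prove eq. (9) when $F(\nu)\le5u\ell$.

First we show that such a $\nu$ is nearly exchangeable. Let $s_j$ be the projector $(1+\text{swap of }j,j+1)/2$. Let $A_0$ and $B_0$ be the products of the $s_j$ over odd and even $j$. Each $s_j$ commutes with all but two of the others. The detectability lemma [12, Lemma 1] then states that, for any vector $\phi$ and $\psi=B_0A_0\phi$,
$$\sum_j\|(1-s_j)\psi\|^2\le4\,(\|\phi\|^2-\|\psi\|^2).\tag{11}$$

Take $\phi=\sqrt\nu$. The vector $\sqrt{\nu^A}$ is fixed by $A_0$, and $\|\sqrt\nu-\sqrt{\nu^A}\|^2\le D(\nu\|\nu^A)$. The same holds for $B$. Hence $\|\phi-\psi\|^2$ and the right side of eq. (11) are at most $CF$.

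Any transposition is a product of adjacent swaps, each used at most twice. By the triangle and Schwarz inequalities it moves $\psi$, and hence $\phi$, by at most $C\sqrt{\ell F}\le Cu^{1/10}$. So it changes the probability of any event by at most $Cu^{1/10}$.

Let $T_\sigma$ count the occurrences on consecutive sites of a word $\sigma$ of $r\le3$ signs. Let $\rho_\pm$ be the fractions of plus and minus arrows. Expand the mean of $(T_\sigma/\ell-\prod_i\rho_{\sigma_i})^2$ into three terms with coefficients $1,-2,1$. Up to $O(1/\ell)$, each term is an average of probabilities that $2r$ distinct sites carry the word $\sigma\sigma$. Any two choices of these sites are related by at most six transpositions. The mean square is therefore at most $Cu^{1/10}$.

By eq. (7), replacing $\rho_+,\rho_-$ by $\rho,1-\rho$ makes a mean error $O(u)$. Thus
$$\nu\Big|\frac{T_{+++}}\ell-\rho^3\Big|+\nu\Big|\frac{T_{---}}\ell-(1-\rho)^3\Big|+\nu\Big|\frac N\ell-\frac{1-m^2}2\Big|\le Cu^{1/20}.\tag{12}$$
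The last estimate gives the $\varepsilon$ term in eq. (9).

Next consider the two relative entropies. The function $\Phi(p,q)=p\ln(p/q)-p+q\ge0$ satisfies
$$\Phi(p,q)+\Phi(p,q')=2\Phi(p,\sqrt{qq'})+(\sqrt q-\sqrt{q'})^2.$$
Hence their sum is at least $\sum_\eta(\sqrt{\nu^A(\eta)}-\sqrt{\nu^B(\eta)})^2$.

We keep only those $\eta$ that have a single zero, at an interior site $x$, between two opposite arrows. Suppose the $A$ partner of $x$ carries $a$, so that its $B$ partner carries $-a$. Let $\xi$ be obtained by setting all three arrows to $-a$, and $\xi^x$ by setting them to $a$. Since $-2a=a$ modulo 3, we have $S_A(\xi)=S_A(\eta)$ and $S_B(\xi^x)=S_B(\eta)$. Thus $\nu^A(\eta)=u\nu^A(\xi)$ and $\nu^B(\eta)=u\nu^B(\xi^x)$, and
$$D(\nu\|\nu^A)+D(\nu\|\nu^B)\ge u\sum_{x,\xi}\Big(\sqrt{\nu^A(\xi)}-\sqrt{\nu^B(\xi^x)}\Big)^2.\tag{13}$$
The sum runs over all $\xi$ that have no zeros and have three equal arrows centered at $x$.

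Put $\kappa=u^{1/40}$, and let $R(m)$ be $[(1-\rho)/\rho]^{3/2}$ truncated to $[\kappa,1/\kappa]$. Both $R$ and $1/R$ have Lipschitz constant at most $C\kappa^{-2}$. In eq. (13) use
$$(\sqrt q-\sqrt{q'})^2\ge(1-r)q+(1-1/r)q',$$
with $r=R(m(\xi))$ for a plus triple and $r=1/R(m(\xi))$ for a minus triple. Since $|m(\xi)-m(\xi^x)|=6/\ell$, the right side of eq. (13) is at least
$$u\,(\nu^A+\nu^B)\big(Y1_{z=0}\big)-Cu\kappa^{-2},\qquad Y=(1-R)T_{+++}+(1-1/R)T_{---}.$$

We have $|Y|\le\ell/\kappa$. By Pinsker's inequality and eq. (7), we may replace $\nu^A,\nu^B$ by $\nu$ and drop the indicator, at a cost $Cu\ell\sqrt{u\ell}/\kappa$. Applying eq. (12) costs $Cu^{21/20}\ell/\kappa$. Finally,
$$(1-R)\rho^3+(1-1/R)(1-\rho)^3\ge\big[\rho^{3/2}-(1-\rho)^{3/2}\big]^2-2\kappa.$$
Where $R$ is not truncated, this is an equality without the $2\kappa$. Where $R=\kappa$, it follows from $(1-\rho)^3\le\kappa^2$, and the case $R=1/\kappa$ is symmetric. All the errors are $O(u^{41/40}\ell)$, which proves eq. (9).

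Together with $f\ge E_\ell/\ell$ and eqs. (6) and (10), this gives
$$f=f_0+O(u^{41/40}).\tag{14}$$
The function $f_0$ has a kink at $\varepsilon=4u$. Equation (14) does not exclude a rounding of this kink in $f$. The next two sections do.

## 4. Mirror images and surface free energy

We prove that, with $E_0=0$,
$$\delta\equiv\sup_{n\ \rm even}(fn-E_n)\le Cu^{5/8}\ln^2(1/u).\tag{15}$$
The point is that $\delta\ll u\ell\approx u^{3/5}$, so cutting a strip gains much less than a block outside the wells costs.

A product of two minimizers gives $E_{n+n'}\le E_n+E_{n'}+C\ln(1/u)$, so $\delta$ is finite. Choose $n$ with $fn-E_n\ge\delta-u$, and let $k$ be the even integer nearest to $u^{-5/16}$. If $n\le2k$, then $\delta\le Cuk$ and we are done. Otherwise, call the first $k$ and the last $k$ sites the *end windows*. By the choice of $n$,
$$E_n-E_{n-j}\le fj+u\le 3uj\qquad(j=k,2k).\tag{16}$$

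**Removing zeros from the ends.** Define a modified chain, marked by tildes, by setting $w(0)=0$ in the end windows and $\theta=1$ in the gates that touch them. Equation (3) holds for it by the same proof. Inside the windows the gates become the projectors $s_j$ on $\mathbb C^2\otimes\mathbb C^2$.

By eqs. (5) and (16), the minimizer of the original chain has $F_W\le3uk$ in each end window $W$. By eq. (7), it has on average at most $5uk$ zeros there. Let $Z$ be the set of these zeros, and replace them by plus arrows to obtain $\eta'$. Subadditivity and concavity of the entropy give $H(Z)\le Cuk\ln(1/u)$. Since $(\eta',Z)$ determines $\eta$, and $(S_L(\eta),Z)$ determines $S_L(\eta')$,
$$H(\eta'|S_L(\eta'))\ge H(\eta|S_L(\eta))-H(Z).$$

Now write $D(\nu\|\nu^L)=-H(\eta|S_L)-\nu(\ln\pi(\eta|S_L))$. The last term is a sum over pairs. Under the modification, the contribution of a pair that avoids $Z$ does not increase, and a pair that meets $Z$ contributes at most $C\ln(1/u)$. The $\varepsilon$ term does not increase either. Therefore
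$$\tilde E_n\le E_n+Cuk\ln(1/u).\tag{17}$$

**Overlap with product states.** Let $\psi$ be a unit eigenvector of $\tilde T=\tilde A^{1/2}\tilde B\tilde A^{1/2}$ with the largest eigenvalue $\tilde\lambda=e^{-\tilde E_n}$. The gates of one step commute and lie between 0 and 1. Omitting the two $B$ gates that join the windows to the middle gives
$$\tilde T\le e^{-E_{n-2k}}\,T_W\otimes1\otimes T_W,\qquad T_W=A_0B_0A_0.$$

On $(\mathbb C^2)^{\otimes k}$, the operator $\sum_j(1-s_j)$ is the open Heisenberg ferromagnet. Its kernel is the symmetric subspace, with projector $\Sigma$, and its gap is $1-\cos(\pi/k)\ge2/k^2$ [13]. By eq. (11), $T_W\le1-(1-\Sigma)/(3k^2)$. With $p=\langle\psi,(\Sigma\otimes1\otimes\Sigma)\psi\rangle$, eqs. (16) and (17) give
$$\frac{1-p}{3k^2}\le\tilde E_n-E_{n-2k}\le Cuk\ln(1/u).$$
Since $uk^3\approx u^{1/16}$, we have $p\ge1/2$.

Recall that $\Sigma=(k+1)\int(|\omega\rangle\langle\omega|)^{\otimes k}d\omega$, where $d\omega$ is the uniform probability on unit vectors of $\mathbb C^2$. Hence there are unit vectors $\omega,\omega'$ such that
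$$\|\Pi_K\psi\|^2\ge\frac1{2(k+1)^2},\qquad K=k/2.\tag{18}$$
Here $\Pi_i$, for $0\le i\le K$, projects the first $2i$ arrows on $\omega$ and the last $2i$ arrows on $\omega'$.

**Localization.** Put $\Pi_{K+1}=0$ and $\psi_i=(\Pi_i-\Pi_{i+1})\psi$. A projector $s_j$ fixes $\omega\otimes\omega$ and $\omega'\otimes\omega'$. So $\tilde A^{1/2}$ preserves the range of $\Pi_i$, and $\tilde B$ maps it into the range of $\Pi_{i-1}$. Consequently $\langle\psi_i,\tilde T\psi_j\rangle=0$ for $|i-j|\ge2$.

For $\phi=\sum_i\chi_i\psi_i$ with real $\chi_i$, the eigenvalue equation gives a discrete form of the IMS localization formula [14]:
$$\langle\phi,(\tilde\lambda-\tilde T)\phi\rangle=\sum_{i<K}(\chi_{i+1}-\chi_i)^2\,{\rm Re}\langle\psi_i,\tilde T\psi_{i+1}\rangle.$$
Take $\chi_i=e^{bi}-1$ with $b=\ln(2k+3)/K$. By eq. (18), $\|\phi\|\ge1$. The right side is at most
$$Cb^2\tilde\lambda\sum_ie^{2bi}\|\psi_i\|^2=Cb^2\tilde\lambda\,\|\psi+\phi\|^2\le4Cb^2\tilde\lambda\,\|\phi\|^2.$$
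Since $\chi_0=0$, normalization yields a unit vector $\phi$ in the range of $\Pi_1$ with $\langle\phi,\tilde T\phi\rangle\ge\tilde\lambda(1-Cb^2)$.

**Joining mirror images.** Place $q$ modified chains in a row and join them by projectors $s_j$. As a trial vector take the tensor product of $\phi$ and its mirror image, alternately. The two arrows at each junction are in the same state, $\omega$ or $\omega'$, and they remain so after $\tilde A^{1/2}$ acts. The junction gates therefore act as the identity, and the largest eigenvalue of the long chain is at least $[\tilde\lambda(1-Cb^2)]^q$.

The long chain has at most $Ckq$ modified gates. Each matrix element of such a gate is at most $(1+2u)e^{\varepsilon}\le e^{10u}$ times the original one. The spectral radius of $AB$ is monotone in its nonnegative entries, so
$$E_{nq}\le q\,(\tilde E_n+Cb^2+Cuk).$$
Letting $q\to\infty$ and using eq. (17), we find $fn-E_n\le C[b^2+uk\ln(1/u)]$. This proves eq. (15).

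## 5. Peierls argument and phase diagram

Fix $0<\zeta\le1/40$. From now on $u$ is small depending on $\zeta$, and $c$ denotes positive constants that depend only on $\zeta$. Let $\tau$ be the even integer nearest to $u^{-2/3}$.

The *cell* $(i,s)$ consists of the block $I=\{i\ell/4+1,\dots,i\ell/4+\ell\}$ on the zigzags $s\tau\le t\le(s+1)\tau$. Let $m(t)$ be the mean arrow in the block. The cell is *good of type* $a\in\{0,\pm1\}$ if $|m(t)-a|\le2\zeta$ throughout, and *bad* if it has no type.

Adjacent good cells have the same type. Indeed, they either share a zigzag or differ by a shift of $\ell/4$, which changes $m$ by at most $1/2$. A bad cell is bad for at least one of two reasons:

(a) $m(t)$ is at distance at least $\zeta$ from $\{0,\pm1\}$ for all its $t$;

(b) $m(t')-m(t)\ge\zeta$ for two of its zigzags $t,t'$.

**The Peierls estimate.** We show that, for every finite set $\Gamma$ of cells and uniformly in the width $n$,
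$$\mathbb P(\text{all cells of }\Gamma\text{ are bad})\le\exp(-u^{-1/20}|\Gamma|).\tag{19}$$
Let $I^+$ be $I$ enlarged by two sites at each end. We consider only cells whose $I^+$ lies in the strip. By fixing $i$ modulo 6 and $s$ modulo 2, choose $\Gamma'\subset\Gamma$ with $|\Gamma'|\ge|\Gamma|/12$ whose enlarged cells are disjoint. For each cell of $\Gamma'$ specify a reason, including $t,t'$ in case (b). Let $\mathcal E$ be the event that all these reasons hold.

In eq. (8), cut each zigzag at the ends of the enlarged cells that meet it. If there are $r\ge1$ of these, at most $2r$ other intervals remain. On each of the latter, $F$ is at least $f$ times the length, minus $\delta$. Using eq. (5) and $E_n\le fn$, we obtain
$$-\ln\mathbb P(\mathcal E)\ge\frac12\sum_{\Gamma'}\ \sum_{t\ {\rm in\ the\ cell}}\big[F_{I^+}(\nu_t)-f(\ell+4)-2\delta\big].\tag{20}$$

In case (a), eqs. (5), (6), (9), (10) and (15) show that each bracket is at least $cu\ell$. The cell contributes at least $cu\ell\tau\approx cu^{-1/15}$.

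In case (b), put $M=\ell m$. For a pair without zeros, the integer sum of the two arrows is $-2S$, where $S\in\{0,\pm1\}$. For any pair the two quantities differ by at most three times the number of zeros. Hence, for $L=A,B$,
$$M=M_L+X_L+O(z),$$
where $M_L$ is a function of $S_L$ and $z$ counts the zeros in $I^+$. Here $X_A=0$, and $X_B$ is the sum of $(\eta_{\rm in}-\eta_{\rm out})/2$ over the two pairs that straddle the ends of $I$.

The mean of $X_B$ vanishes when those two pairs are resampled from $\pi$ given their sums. With $F_t=F_{I^+}(\nu_t)$, Pinsker's inequality and eq. (7) therefore give
$$|\nu_t(M)-\nu_t(M_L)|\le C\big(u\ell+F_t+\sqrt{F_t}\big).$$
A step of type $L$ conserves $M_L$. Summing over the steps between $t$ and $t'$, and writing $U$ for the sum of $F_t$ over the cell, we get
$$\zeta\ell\le C\big(u\ell\tau+U+\sqrt{\tau U}\big).$$
Since $u\tau\to0$, this forces $U\ge c\min(\ell,\ell^2/\tau)\approx cu^{-2/15}$. The subtracted terms in eq. (20) total only $O(u^{-1/15})$. So the cell again contributes at least $cu^{-1/15}$.

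Summing over at most $(\tau+2)^2$ reasons per cell proves eq. (19).

**Construction of the phases.** Average $\mathbb P$ over horizontal shifts by multiples of $\ell/4$, and take a subsequential limit as $n\to\infty$. The result is a Gibbs state $\mu$ that is periodic under the lattice of cells and obeys eq. (19).

Blocks with the same $i$ modulo 4 are disjoint, and $F(\nu_*)=E_n\le2un$. By eq. (5) and convexity, the marginal of $\mu$ on a block has $F\le2u\ell$. Equations (7) and (12) thus apply to it.

The usual counting of contours and eq. (19) show that there is almost surely a unique infinite cluster of good cells, and that a given cell belongs to it with probability $1-o(1)$. This cluster has a single type. Some type $a$ occurs with probability at least $1/3$, and its occurrence is a periodic tail event. Conditioning on it gives a periodic Gibbs state $\mu_a$ [15]. On every block and zigzag,
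$$\mu_a(|m-a|)\le3\zeta,\qquad\Big|\frac{\mu_a(N)}\ell-\frac{1-a^2}2\Big|\le3\zeta,\qquad\mu_a(z)\le12u\ell.\tag{21}$$

Call any Gibbs state with this periodicity and these bounds a state of type $a$. We have shown that a state of some type exists for each $\varepsilon\in[0,8u]$. At fixed $u$, limits of states of type $a$ are of type $a$. Reversing all spins modulo 3 exchanges the types $\pm1$. After averaging over translations, a state of type $a$ has
$$\mu_a(|h-a|)\le3\zeta,\qquad|d(\mu_a)-\tfrac12(1-a^2)|\le4\zeta.$$

**The transition line.** The free energy $f$ is concave for all real $\varepsilon$, and $d$ of any translation-invariant Gibbs state lies between its one-sided derivatives [15]. So type 0 cannot occur at a larger $\varepsilon$ than type $\pm1$. There is therefore an $\varepsilon_c\in[0,8u]$ with type 0 below it and types $\pm1$ above it. In particular, $f'\ge0.4$ almost everywhere on $(0,\varepsilon_c)$, and $f'\le0.1$ almost everywhere on $(\varepsilon_c,8u)$.

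If $\varepsilon_c<4u$, eq. (14) gives
$$\tfrac12(4u-\varepsilon_c)-Cu^{41/40}\le f(4u)-f(\varepsilon_c)\le\tfrac1{10}(4u-\varepsilon_c).$$
If $\varepsilon_c>4u$, it gives $0.4(\varepsilon_c-4u)\le Cu^{41/40}$. Thus $\varepsilon_c=4u+O(u^{41/40})$. By eq. (2),
$$v_c=e^{-\varepsilon_c}\frac{1+2u}{2+u^2}=\tfrac12-u+O(u^{41/40}),$$
which is (i).

Limits from both sides give all three types at $\varepsilon_c$. This is the point where $f'$ jumps across $1/4$, so it does not depend on $\zeta$. Since $\zeta$ is arbitrary, (iii) follows, and concavity gives (ii).

If $u_j\to u>0$, every limit point of $\varepsilon_c(u_j)$ carries translation-invariant Gibbs states with $d\ge0.4$ and with $d\le0.1$. It must therefore equal $\varepsilon_c(u)$, so $v_c$ is continuous.

For (iv), let $\ln2\le\beta\le\ln2+3\cdot2^{-J}$. Then $u=2^{-J}(1+o(1))$ and $\frac12-2u\le v\le\frac12$, and
$$v-v_c=2^{-J}-\tfrac12(\beta-\ln2)+o(2^{-J}).$$
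By eq. (21), the energy per site in a state of type $a$ is $d+O(Ju)=\frac12(1-a^2)+o(1)$. The energy is monotone in $\beta$, and a state of some type exists at every $\beta$ in the interval. Hence it jumps by $\frac12+o(1)$ at a single $\beta_c$. The sign of $v-v_c$ gives $\beta_c=\ln2+2^{1-J}(1+o(1))$. The entropy jump is $\beta_c$ times the energy jump, which proves (iv).

## 6. Summary

We have proved that the triangular three-state Potts antiferromagnet has a first-order transition at finite, strongly anisotropic couplings. The transition line starts at the KDP point, as Park inferred from simulations, and its slope there is exactly $-1$. To leading order it is set by the balance between the free energy $2u$ of the helically ordered states and the free energy $\varepsilon/2$ of randomly oriented arrows. For orientation, Park's point with the smallest $u$ is $(u,v)\approx(0.12,0.35)$, where $\frac12-u=0.38$.

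We have not estimated $u_0$, and we do not expect the exponent $41/40$ to be sharp. The long-range order proved here is that of the helicity. We have not shown that each helical state splits into three sublattice states. The isotropic transition and the Kosterlitz–Thouless phase predicted in [5] for mixed interactions are outside the reach of this argument.
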